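\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newtheorem*{kua}{Ketonen Ultrapower Axiom (KUA)}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\crt}{\operatorname{crt}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\I}{\sqsubset}

\title{Strong compactness and the comparison of Ketonen ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldberg proved from the Ultrapower Axiom that a cardinal is strongly compact exactly when it is supercompact or a measurable limit of supercompact cardinals. We prove this equivalence from a fragment of the axiom. The fragment asks only that a minimal ultrafilter on a regular cardinal be comparable with the other minimal ultrafilters on that cardinal and with the ultrafilters on smaller cardinals. It is strictly weaker than the Ultrapower Axiom, since it does not imply the linearity of the Mitchell order. It also yields the GCH above the least strongly compact cardinal $\kappa$, and it implies that $V=\HOD_x$ for some $x\in V_\kappa$. The last conclusion is new even under the full Ultrapower Axiom, and it settles the supercompact case of a question of Goldberg.
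\end{abstract}
\maketitle

\section{Introduction}

\subsection{The identity crisis}
Menas \cite{Menas} showed that a measurable limit of strongly compact cardinals is strongly compact but need not be supercompact. Magidor \cite{Magidor} showed that the least strongly compact cardinal can be either the least measurable or the least supercompact cardinal. The main theorem of Goldberg's dissertation \cite{G} (see also \cite{Book}) states that under the Ultrapower Axiom (UA), Menas found the only obstruction:

\begin{thm*}[Goldberg; UA]
A cardinal is strongly compact if and only if it is supercompact or a measurable limit of supercompact cardinals.
\end{thm*}

UA asserts that \emph{every} pair of countably complete ultrafilters has an internal ultrapower comparison. Goldberg's proof draws on much of the resulting theory, including the linearity of the Ketonen order, pushouts, and the Irreducibility Theorem. How much comparison does the conclusion require?

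The best-known fragment of UA is the linearity of the Mitchell order on normal ultrafilters, and this is too weak. Starting from a model of that fragment with the GCH and a supercompact cardinal, Gitik and Kaplan \cite{GK} make the only measurable cardinal strongly compact while giving it a unique normal ultrafilter; see also \cite{AKP}. We show that a different fragment suffices.

\subsection{Comparing minimal ultrafilters}
The \emph{Ketonen ultrafilters} on a regular cardinal $\lambda$ are the countably complete uniform ultrafilters on $\lambda$ that are minimal in the Ketonen order. They generalize the normal ultrafilters of Mitchell order zero.

\begin{kua}
Suppose $U$ is a Ketonen ultrafilter on a regular cardinal $\lambda$, and $W$ is either a Ketonen ultrafilter on $\lambda$ or a countably complete ultrafilter on a cardinal less than $\lambda$. Then $(j_U,j_W)$ has an internal ultrapower comparison.
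\end{kua}

These are instances of UA. None of them concerns, for example, two normal ultrafilters of positive Mitchell order. Our main result is the following.

\begin{thm}[KUA]\label{Main}
A cardinal is strongly compact if and only if it is supercompact or a measurable limit of supercompact cardinals.
\end{thm}

The hypothesis is strictly weaker than UA, even in the presence of supercompact cardinals:

\begin{thm}\label{SepIntro}
Assume $\mathrm{UA}$ and that there is a supercompact cardinal. Then there is a forcing extension with the same supercompact cardinals in which $\mathrm{KUA}$ holds and the Mitchell order on normal ultrafilters is not linear. In particular, $\mathrm{UA}$ fails there.
\end{thm}

The other two global theorems of \cite{G} also follow from KUA, one of them in a stronger form.

\begin{thm}[KUA]\label{Global}
Suppose $\kappa$ is the least strongly compact cardinal.
\begin{enumerate}
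\item There is a bounded set $x\subseteq\kappa$ such that $V=\HOD_x$. Hence $V$ is a generic extension of $\HOD$ by a forcing of size less than $\kappa$.
\item For all cardinals $\delta\geq\kappa$, $2^\delta=\delta^+$.
\end{enumerate}
\end{thm}

Under UA, Goldberg \cite[Chapter 6]{G} obtained (2), and (1) with a forcing of size $\kappa^{++}$. He asked whether the forcing can have size at most $\kappa$, whether $V=\HOD_{V_\kappa}$, and whether $\HOD$ computes $\kappa^+$ correctly. By (1), all three answers are yes. He later obtained a forcing in $V_\kappa$ for \emph{extendible} $\kappa$, from the Weak Ultrapower Axiom \cite{Unique}. Kaplan \cite{Kaplan26} records Goldberg's question whether UA allows a measurable, strong, or supercompact $\kappa$ such that $V\neq\HOD_x$ for all $x\in V_\kappa$. Kaplan answers it positively for measurable and strong cardinals. By (1), the answer for supercompact cardinals is negative.

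Our results are global. We do not recover the level-by-level theorems of \cite{G} from KUA, and we do not settle the question left open there about level-by-level equivalence at inaccessible cardinals.

\subsection{Outline}\leavevmode

\smallskip\noindent\textsc{Section \ref{Prelim}.} We fix terminology and collect the ZFC facts we need.

\smallskip\noindent\textsc{Section \ref{Least}.} We show under KUA that the least strongly compact cardinal is supercompact, as witnessed by Ketonen ultrafilters. The arguments adapt those of \cite[Chapter 7]{G}.

\smallskip\noindent\textsc{Section \ref{Higher}.} We prove in ZFC that if Ketonen ultrafilters are supercompact, then every strongly compact cardinal is supercompact or a limit of supercompact cardinals. This replaces the Irreducibility Theorem, and it is the main new step toward Theorem \ref{Main}.

\smallskip\noindent\textsc{Section \ref{Def}.} We prove Theorem \ref{Global}.

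\smallskip\noindent\textsc{Section \ref{Sep}.} We prove Theorem \ref{SepIntro}, using a variant of Kaplan's splitting forcing \cite{Kaplan25}.

\section{Preliminary definitions}\label{Prelim}

\subsection{Ultrapowers and the internal relation}
From now on, all ultrafilters are countably complete. We write $j_U:V\to M_U$ for the ultrapower by $U$ and $\id_U$ for the point represented by the identity.

An elementary embedding $k:M\to P$ of inner models is an \emph{ultrapower embedding} if for some $s\in P$, every element of $P$ has the form $k(f)(s)$ with $f\in M$. It is \emph{internal} if it is the ultrapower by an ultrafilter that belongs to $M$. An \emph{internal ultrapower comparison} of $(j_U,j_W)$ is a pair $(h,k):(M_U,M_W)\to P$ of internal ultrapower embeddings with $h\circ j_U=k\circ j_W$.

All the facts quoted in this section are theorems of ZFC.

\begin{fact}[{\cite[\S\S 2.2, 4.2, 7.2]{G}}]\label{Basic}\leavevmode
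\begin{enumerate}
\item If $i$ is an ultrapower embedding of $M$, $k$ is elementary, and $k\circ i$ is an internal ultrapower embedding of $M$, then $i$ is internal.
\item $M_U$ is closed under $|X|$-sequences if and only if $j_U[X]\in M_U$. If $U$ is a nonprincipal ultrafilter on $\lambda$, then $U\notin M_U$ and $M_U$ is not closed under $\lambda^+$-sequences.
\item (Ketonen) If $j:V\to M$ is elementary and $\lambda$ is regular and uncountable, then $j[\lambda]$ is contained in a set in $M$ of $M$-cardinality $\cf^M(\sup j[\lambda])$.
\end{enumerate}
\end{fact}

Goldberg's \emph{internal relation} is defined by setting $W\I U$ if $j_W\res M_U$ is an internal ultrapower embedding of $M_U$. In that case $j_W(M_U)\subseteq M_U$, and $j_W\res\alpha\in M_U$ for every ordinal $\alpha$. If $W$ is an ultrafilter on $X$, let
\[s_U(W)=\{B\in M_U: B\subseteq j_U(X)\text{ and }j_U^{-1}[B]\in W\}.\]

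\begin{fact}[{\cite[\S5.5]{G}}]\label{Internal}\leavevmode
\begin{enumerate}
\item The map $j_W\res M_U$ is the ultrapower embedding of $M_U$ by $s_U(W)$. Thus $W\I U$ if and only if $s_U(W)\in M_U$.
\item The model $j_W(M_U)$ is the hull of the ranges of $j_W\res M_U$ and $j_W(j_U)$. If $W\I U$, these two maps form an internal ultrapower comparison of $(j_U,j_W)$.
\item (Kunen) If $W\in V_\kappa$, where $\kappa=\crt(j_U)$, then $W\I U$.
\item If $\nu$ is inaccessible, $j_U[\nu]\subseteq\nu$, and $W\I U$ for every $W$ on a cardinal less than $\nu$, then $U$ is $\nu$-complete.
\end{enumerate}
\end{fact}

\subsection{Ketonen ultrafilters}
An infinite cardinal is \emph{Fr\'echet} if it carries a uniform ultrafilter. A regular cardinal is Fr\'echet if and only if some ultrapower embedding is discontinuous at it. Thus an internal ultrapower embedding of $M$ is continuous at every limit ordinal whose $M$-cofinality is not Fr\'echet in $M$.

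\begin{defn}
An ultrafilter $U$ on a regular cardinal $\lambda$ is \emph{Ketonen} if $\id_U=\sup j_U[\lambda]$ and $\cf^{M_U}(\id_U)$ is not Fr\'echet in $M_U$.
\end{defn}

This is equivalent to the minimality property mentioned in the introduction, and every regular Fr\'echet cardinal carries a Ketonen ultrafilter (\cite{Ketonen}; \cite[\S7.3]{G}).

\begin{lma}\label{Derived}
Suppose $j:V\to P$ is elementary, $\lambda$ is regular, $a=\sup j[\lambda]<j(\lambda)$, and $\cf^P(a)$ is not Fr\'echet in $P$. Then the ultrafilter $K$ on $\lambda$ derived from $j$ using $a$ is Ketonen.
\end{lma}
\begin{proof}
The factor embedding $k:M_K\to P$ satisfies $k\circ j_K=j$ and $k(\id_K)=a$. Since $j[\lambda]$ is cofinal in $a$, the set $j_K[\lambda]$ is cofinal in $\id_K$. The other requirement follows from the elementarity of $k$.
\end{proof}

\subsection{Two combinatorial lemmas}
The first lemma is a form of Silver's counting argument for indecomposable ultrafilters; compare \cite[\S7.5]{G}. Given $k:M\to P$, call $x\in P$ \emph{$\gamma$-small} if $x\in k(Y)$ for some $Y\in M$ with $|Y|\leq\gamma$.

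\begin{lma}\label{Count}
Suppose $\gamma$ is an infinite cardinal, $\tau=(2^\gamma)^+$, and $M$ is an inner model closed under $\tau$-sequences. Suppose $k:M\to P$ is an ultrapower embedding and every element of $k({}^\tau\gamma)$ is $\gamma$-small. Then $k(\gamma)<\tau$.
\end{lma}
\begin{proof}
Let $s\in k(X)$ generate $P$ over $k[M]$, and suppose $k(\gamma)\geq\tau$. For $\alpha<\tau$, choose $f_\alpha:X\to\gamma$ in $M$ with $k(f_\alpha)(s)=\alpha$. The function $g(z)=\langle f_\alpha(z):\alpha<\tau\rangle$ belongs to $M$. Let $x=k(g)(s)$, and fix $Y\subseteq{}^\tau\gamma$ in $M$ with $|Y|\leq\gamma$ and $x\in k(Y)$. If $p_\alpha:Y\to\gamma$ is evaluation at $\alpha$, then $k(p_\alpha)(x)=\alpha$. So the $p_\alpha$ are $\tau$ distinct functions from $Y$ to $\gamma$, which is impossible.
\end{proof}

The second contains the two halves of the stationary set proof of Solovay's Lemma; compare \cite[\S4.4]{G}.

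\begin{lma}\label{Stat}
Let $\lambda$ be a regular uncountable cardinal.
\begin{enumerate}
\item If $j:V\to M$ is elementary and $S\subseteq\lambda$ is a stationary set of ordinals of cofinality $\omega$, then $j(S)\cap\sup j[\lambda]$ is stationary in $\sup j[\lambda]$.
\item Suppose $h:V\to P$ is an ultrapower embedding, $P$ is closed under $\lambda$-sequences, and $\cf(b)=\lambda$. If $P$ satisfies that $T$ is a stationary subset of $\sup h[b]$ consisting of ordinals of cofinality $\omega$, then $T$ meets $h[b]$.
\end{enumerate}
\end{lma}
\begin{proof}
For (1), the preimage under $j$ of a closed unbounded subset of $\sup j[\lambda]$ is $\omega$-closed and unbounded in $\lambda$, so it meets $S$. For (2), let $c\subseteq b$ be closed unbounded of order type $\lambda$. The closure of $h[c]$ in $\sup h[b]$ belongs to $P$, so it meets $T$. Every point of cofinality $\omega$ in this closure lies in $h[c]$.
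\end{proof}

\section{The least strongly compact cardinal}\label{Least}

Under KUA, a regular Fr\'echet cardinal $\lambda$ carries a unique Ketonen ultrafilter, which we denote by $K_\lambda$ (Corollary \ref{Unique}). The goal of this section is the following theorem.

\begin{thm}[KUA]\label{LeastThm}
Suppose $\kappa$ is the least cardinal such that every regular cardinal $\lambda\geq\kappa$ is Fr\'echet. Then $\kappa$ is supercompact. Moreover, for regular $\lambda>\kappa$, the ultrapower $j:V\to M$ by $K_\lambda$ satisfies $\crt(j)=\kappa$, $j(\kappa)>\lambda$, and ${}^{<\lambda}M\subseteq M$.
\end{thm}

Every regular cardinal greater than or equal to a strongly compact cardinal is Fr\'echet. So if there is a strongly compact cardinal, then $\kappa$ exists and is the least one.

\subsection{Comparisons with a Ketonen ultrafilter}

\begin{lma}\label{Canonical}
Suppose $K$ is the only Ketonen ultrafilter on $\lambda$ and $j_W$ is continuous at $\lambda$. Suppose $(h,k):(M_K,M_W)\to P$ is an internal ultrapower comparison of $(j_K,j_W)$. Then there is an elementary $\pi:j_W(M_K)\to P$ with
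\[h=\pi\circ(j_W\res M_K)\qquad\text{and}\qquad k=\pi\circ j_W(j_K).\]
In particular, $W\I K$.
\end{lma}
\begin{proof}
Let $a=h(\id_K)$. Since $K$ is Ketonen, $h$ is continuous at $\id_K$ and $\cf^P(a)$ is not Fr\'echet in $P$. Therefore
\[a=\sup h\circ j_K[\lambda]=\sup k\circ j_W[\lambda]=\sup k[j_W(\lambda)].\]
By Lemma \ref{Derived} applied in $M_W$, the ultrafilter on $j_W(\lambda)$ derived from $k$ using $a$ is Ketonen in $M_W$. By uniqueness and elementarity, it is $j_W(K)$.

Let $\pi$ be the factor embedding, so $\pi\circ j_W(j_K)=k$ and $\pi(j_W(\id_K))=a$. Then $\pi\circ j_W$ and $h$ agree on $j_K[V]\cup\{\id_K\}$, and hence on $M_K$. Finally, $W\I K$ by Facts \ref{Basic}(1) and \ref{Internal}(1).
\end{proof}

\begin{cor}\label{Unique}
$\mathrm{KUA}$ holds if and only if each regular Fr\'echet cardinal $\lambda$ carries a unique Ketonen ultrafilter $K_\lambda$, and $W\I K_\lambda$ for every $W$ on a set of size less than $\lambda$.
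\end{cor}
\begin{proof}
Assume KUA. If $(h,k)$ compares Ketonen ultrafilters $U$ and $U'$ on $\lambda$, then by continuity,
\[h(\id_U)=\sup h\circ j_U[\lambda]=\sup k\circ j_{U'}[\lambda]=k(\id_{U'}).\]
So $U$ and $U'$ are derived from the same embedding using the same point, and $U=U'$. If $W$ lies on a set of size less than $\lambda$, then $j_W$ is continuous at $\lambda$, so Lemma \ref{Canonical} applies. The converse follows from Fact \ref{Internal}(2).
\end{proof}

\subsection{Completeness and closure}
The next lemma follows Goldberg's analysis of isolated cardinals \cite[\S7.4]{G}, arranged so that only regular cardinals are involved.

\begin{lma}[KUA]\label{Complete}
Suppose $\beta$ is regular and not Fr\'echet, $\eta$ is the least regular Fr\'echet cardinal above $\beta$, and $\lambda>\eta$ is regular and Fr\'echet. Then $K_\lambda$ is $\eta^+$-complete.
\end{lma}
\begin{proof}
Let $U=K_\lambda$ and $Z=K_\eta$. By Corollary \ref{Unique}, $Z\I U$.

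We first show that $j_U$ is continuous at $\eta$. Otherwise $\delta=\cf^{M_U}(\sup j_U[\eta])$ is less than $j_U(\eta)$. The true cofinality of $\delta$ is $\eta$, so $j_Z$ is discontinuous at $\delta$. Since $Z\I U$, it follows that $\delta$ is Fr\'echet in $M_U$. By elementarity, $M_U$ has no regular Fr\'echet cardinals in $[j_U(\beta),j_U(\eta))$, so $\delta<j_U(\beta)$. By Fact \ref{Basic}(3), $j_U[\beta]$ is then bounded in the $M_U$-regular cardinal $j_U(\beta)$. This contradicts that $\beta$ is not Fr\'echet.

We may therefore apply Lemma \ref{Canonical} with $K=Z$ and $W=U$ to the comparison $(j_Z(j_U),\,j_Z\res M_U)$. By Fact \ref{Internal}(2), the resulting map $\pi$ is surjective, so it is the identity. Thus
\[j_Z(j_U)=j_U\res M_Z\qquad\text{and}\qquad j_U(j_Z)=j_Z\res M_U.\]
Let $\nu=\crt(j_U)$ and $\rho=\crt(j_Z)\leq\eta$. Taking critical points in these equations gives $j_Z(\nu)=\nu$ and $j_U(\rho)=\rho$. In particular, $\nu\neq\rho$.

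Suppose $\nu\leq\eta$. If $\rho<\nu$, then Corollary \ref{Unique} and Fact \ref{Internal}(4) show that $Z$ is $\nu$-complete, a contradiction. If $\nu<\rho$, they show that $U$ is $\rho$-complete, again a contradiction. Hence $\nu>\eta$.
\end{proof}

\begin{lma}\label{Closure}
Suppose $\beta$ is regular, $M_U$ is closed under ${<}\beta$-sequences, $Z\I U$, and $j_Z$ is discontinuous at $\beta$. Then $M_U$ is closed under $\beta$-sequences.
\end{lma}
\begin{proof}
Let $f:\beta\to\mathrm{Ord}$ and $g=j_Z(f)\res\sup j_Z[\beta]$. In $M_Z$, the model $j_Z(M_U)$ is closed under ${<}j_Z(\beta)$-sequences. Hence $g\in j_Z(M_U)\subseteq M_U$. Since $f=j_Z^{-1}\circ g\circ j_Z$, we have $f\in M_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LeastThm}]
Let $\lambda$ be a regular cardinal that exceeds the least regular cardinal $\geq\kappa$, and let $j:V\to M$ be the ultrapower by $K_\lambda$. By Lemma \ref{Complete}, $\crt(j)$ exceeds every regular cardinal that is not Fr\'echet, so $\crt(j)\geq\kappa$. The cardinal $\cf^M(\sup j[\lambda])$ is at least $\lambda$ and is not Fr\'echet in $M$, so it is less than $j(\kappa)$. Thus $j(\kappa)>\lambda$ and $\crt(j)=\kappa$. In particular $\kappa$ is regular, so the argument applies to every regular $\lambda>\kappa$.

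Let $\beta$ be least such that $M$ is not closed under $\beta$-sequences. Then $\beta$ is regular and greater than $\kappa$, so it is Fr\'echet. If $\beta<\lambda$, then $K_\beta\I K_\lambda$, and Lemma \ref{Closure} gives a contradiction. So ${}^{<\lambda}M\subseteq M$. Since $\lambda$ was arbitrary, $\kappa$ is supercompact.
\end{proof}

\section{Higher supercompactness}\label{Higher}

In this section, we work in ZFC and isolate the one consequence of Theorem \ref{LeastThm} that is needed for the larger strongly compact cardinals.

\begin{defn}
$\KS(\theta)$ is the following statement. If $\mu>\theta$ is a Beth fixed point of countable cofinality and $K$ is a Ketonen ultrafilter on $\mu^+$, then $M_K$ is closed under $\mu$-sequences.
\end{defn}

In this situation, $j_K[{}^\omega\mu]={}^\omega(j_K[\mu])$ belongs to $M_K$. By Fact \ref{Basic}(2), it follows that $\mu^\omega=\mu^+$ and that $M_K$ is closed under $\mu^+$-sequences.

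\begin{thm}\label{HigherThm}
Assume $\KS(\theta)$. Then every strongly compact cardinal $\kappa>\theta$ is supercompact or a limit of supercompact cardinals.
\end{thm}

\subsection{Factoring an arbitrary ultrapower}
The theorem will follow from the next result, which says that every ultrapower embedding has a large factor lying in its own target model.

\begin{thm}\label{Factor}
Assume $\KS(\theta)$. Let $i:V\to N$ be an ultrapower embedding with $i(\theta)=\theta$. Let $\mu>\theta$ be a Beth fixed point of countable cofinality such that $\mu^+$ is Fr\'echet. Then there are elementary embeddings
\[V_\mu\xrightarrow{\ k\ }V_\mu^N\xrightarrow{\ e\ }V^N_{i(\mu)}\]
such that $e\circ k=i\res V_\mu$ and $e\in N$.
\end{thm}

As in the proof of the Irreducibility Theorem \cite[\S8.2]{G}, we apply a Ketonen ultrafilter of $N$ to $N$. Here, however, the other side of the resulting square is only a factor embedding, and it need not be internal. We control it by counting, and we obtain $e$ from a stationary partition.

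\begin{lma}\label{Fix}
Suppose $\mu$ is a Beth fixed point of countable cofinality and $\lambda=\mu^+=\mu^\omega$. Suppose $M$ is an inner model closed under $\lambda$-sequences, $P$ is an inner model closed under $\omega$-sequences, and $k:M\to P$ is an ultrapower embedding that is continuous at $\lambda$. Then $k(\mu)=\mu$ and $k(\lambda)=\lambda$.
\end{lma}
\begin{proof}
The set ${}^\omega V_\mu$ has cardinality $\lambda$, so by continuity at $\lambda$, every $x\in k({}^\omega V_\mu)$ is $\mu$-small. Since $\cf(\mu)=\omega$, each such $x$ is $\gamma$-small for some $\gamma<\mu$.

We claim that a single $\gamma_0<\mu$ works for all elements of $k(V_\mu)$. Otherwise, take $\langle\mu_n:n<\omega\rangle$ cofinal in $\mu$ and points $x_n\in k(V_\mu)$ that are not $\mu_n$-small. The sequence $\langle x_n:n<\omega\rangle$ belongs to $k({}^\omega V_\mu)$, so it is $\gamma$-small for some $\gamma<\mu$. Then each $x_n$ is $\gamma$-small, a contradiction.

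By Lemma \ref{Count}, $k(\gamma)<(2^\gamma)^+<\mu$ for every infinite cardinal $\gamma\in[\gamma_0,\mu)$. Hence $k(\mu)=\sup k[\mu]=\mu$, and $\lambda\leq k(\lambda)=\mu^{+P}\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Factor}]
Let $\lambda=\mu^+$, $b=\sup i[\lambda]$, and $\delta=\cf^N(b)$. If $\delta$ is Fr\'echet in $N$, let $h:N\to P$ be the ultrapower of $N$ by one of its Ketonen ultrafilters on $\delta$. Otherwise let $P=N$ and let $h$ be the identity. In either case $P\subseteq N$, and $h\circ i$ is an ultrapower embedding of $V$. Let
\[a=\sup h[b]=\sup h\circ i[\lambda].\]
Then $\cf^P(a)=\cf^P(\sup h[\delta])$ is not Fr\'echet in $P$. Since $h(i(\lambda))$ is regular and Fr\'echet in $P$, we have $a<h(i(\lambda))$.

By Lemma \ref{Derived}, the ultrafilter derived from $h\circ i$ using $a$ is a Ketonen ultrafilter on $\lambda$. Let $j:V\to M$ be its ultrapower, and let $k:M\to P$ be the factor embedding. Thus
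\[k\circ j=h\circ i\qquad\text{and}\qquad k(\sup j[\lambda])=a.\]
By $\KS(\theta)$, $M$ is closed under $\lambda$-sequences and $\mu^\omega=\lambda$. In particular, $\cf^M(\sup j[\lambda])=\lambda$. The embedding $k$ is continuous at $\sup j[\lambda]$, so it is continuous at $\lambda$. It is an ultrapower embedding of $M$ because $k\circ j$ is one of $V$. By Lemma \ref{Fix}, $k(\mu)=\mu$ and $k(\lambda)=\lambda$. Therefore $\cf^P(a)=\lambda$.

\begin{clm*}
We have $\delta=\lambda$, and $P$ is closed under $\lambda$-sequences in $N$.
\end{clm*}
\begin{proof}
Since $h$ is definable over $N$ and $P\subseteq N$,
\[\lambda=\cf(b)\leq\delta=\cf^N(a)\leq\cf^P(a)=\lambda.\]
Since $\mu^{+P}=k(\lambda)=\lambda$, we also have $\mu^{+N}=\lambda$. In $N$, the cardinal $\mu$ is a Beth fixed point of countable cofinality, and $\KS(\theta)$ holds in $N$ because $i(\theta)=\theta$. So if $h$ is not the identity, the closure of $P$ follows from $\KS(\theta)$ applied in $N$.
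\end{proof}

It follows that $V_\mu^P=V_\mu^N$, so $k$ restricts to an elementary embedding of $V_\mu$ into $V_\mu^N$. Let $E=j\res V_\mu$. This map belongs to $M$, and $k(E)\in P$ is an elementary embedding of $V_\mu^N$ into $h(i(V_\mu))$.

\begin{clm*}
The range of $k(E)$ is contained in $h[i(V_\mu)]$.
\end{clm*}
\begin{proof}
Let $f$ map $\{\alpha<\lambda:\cf(\alpha)=\omega\}$ onto $V_\mu$ with stationary fibers. By Lemma \ref{Stat}(1), $M$ satisfies that for each $y\in\ran(E)$, the function $j(f)$ takes the value $y$ on a stationary subset of $\sup j[\lambda]$. Now apply $k$. For each $y\in\ran(k(E))$, the model $P$ satisfies that $h(i(f))$ takes the value $y$ on a stationary subset $T$ of $a$.

There is some $\beta<b$ with $h(\beta)\in T$. This is trivial if $h$ is the identity, and otherwise it follows from Lemma \ref{Stat}(2) applied in $N$. Then $y=h(i(f)(\beta))$.
\end{proof}

Let $e=h^{-1}\circ k(E)$. By the claim, $e$ is an elementary embedding of $V_\mu^N$ into $i(V_\mu)=V^N_{i(\mu)}$. It belongs to $N$ because $k(E)\in P\subseteq N$ and $h$ is definable over $N$. Finally, for $x\in V_\mu$,
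\[k(E)(k(x))=k(j(x))=h(i(x)),\]
so $e(k(x))=i(x)$.
\end{proof}

\subsection{The equivalence of strong compactness and supercompactness}
We need one standard observation.

\begin{lma}\label{Extend}
Suppose $\mu\leq\mu'$ are Beth fixed points and $e:V_\mu\to V_{\mu'}$ is elementary with critical point $\eta$. Then $\eta$ is $\xi$-supercompact for every cardinal $\xi\in[\eta,\mu)$.
\end{lma}
\begin{proof}
Let $\xi$ be the least counterexample. If $e(\eta)>\xi$, the ultrafilter on $P_\eta(\xi)$ derived from $e$ using $e[\xi]$ shows that $\eta$ is $\xi$-supercompact. So $e(\eta)\leq\xi$. Then $e(\xi)>\xi$, since otherwise $e\res V_{\xi+2}$ contradicts Kunen's inconsistency theorem. By elementarity, $e(\eta)$ is $\xi$-supercompact.

Let $\ell:V\to Q$ witness this. Since $\eta$ is ${<}e(\eta)$-supercompact, it is $\xi$-supercompact in $Q$. As $Q$ contains every subset of $P_\eta(\xi)$, $\eta$ is $\xi$-supercompact in $V$, a contradiction.
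\end{proof}

\begin{proof}[Proof of Theorem \ref{HigherThm}]
Choose a Beth fixed point $\mu>\kappa$ of countable cofinality so large that every cardinal $\leq\kappa$ that is supercompact in $V_\mu$ is supercompact. By strong compactness, $\mu^+$ is Fr\'echet and there is an ultrapower embedding $i:V\to N$ with $\crt(i)=\kappa$ and $i(\kappa)>\mu$. Let $k$ and $e$ be given by Theorem \ref{Factor}.

For $\nu<\kappa$, we have $e(k(\nu))=i(\nu)=\nu$, so both $k$ and $e$ fix $\nu$. On the other hand,
\[e(k(\kappa))=i(\kappa)>\mu>k(\kappa).\]
Thus $e$ has a critical point $\eta\in[\kappa,k(\kappa)]$. By Lemma \ref{Extend} applied in $N$, $\eta$ is supercompact in $V_\mu^N$.

For each $\nu<\kappa$, the model $V_\mu^N$ therefore has a supercompact cardinal in $(k(\nu),k(\kappa)]$. By the elementarity of $k$ and the choice of $\mu$, there is a supercompact cardinal in $(\nu,\kappa]$.
\end{proof}

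\begin{proof}[Proof of Theorem \ref{Main}]
Suppose there is a strongly compact cardinal, and let $\kappa_0$ be the least. By Theorem \ref{LeastThm} and Corollary \ref{Unique}, $\kappa_0$ is supercompact and $\KS(\kappa_0)$ holds. By Theorem \ref{HigherThm}, every larger strongly compact cardinal is supercompact or a limit of supercompact cardinals, and it is of course measurable. The converse is Menas's theorem.
\end{proof}

\section{Ordinal definability and cardinal arithmetic}\label{Def}

Throughout this section, KUA holds and $\kappa$ is the least strongly compact cardinal.

\subsection{Ordinal definability}
We use Vop\v enka's theorem in the following form \cite[\S6.2]{G}: if $x\subseteq\alpha$ and $V=\HOD_x$, then $V$ is a generic extension of $\HOD$ by a forcing of size $|P(P(\alpha))\cap\OD|$.

The proof begins as in \cite{G}, by showing that $V=\HOD_X$ for some $X\subseteq\kappa$. The new step shows that a Ketonen ultrapower can define the image of $X$ from a small parameter. It is related to Goldberg's theorem that under UA, there is at most one elementary embedding of $V$ into a given inner model \cite{Unique}, but it uses only the uniqueness of one Ketonen ultrafilter.

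\begin{proof}[Proof of Theorem \ref{Global}(1)]
Let $X\subseteq\kappa$ code $V_\kappa$. For regular $\lambda>\kappa$, the ultrafilter $K_\lambda$ is ordinal definable. If $j:V\to M$ is its ultrapower and $\gamma<\lambda$, then
\[P(\gamma)\subseteq j(V_\kappa)\subseteq(\HOD_{j(X)})^M\subseteq\HOD_X.\]
Hence $V=\HOD_X$.

Fix an ordinal definable bijection $\pi:\theta\to P(P(\kappa))\cap\OD$, and let
\[g=\{\xi<\theta:X\in\pi(\xi)\}.\]
Let $\mu>\theta$ be a Beth fixed point of countable cofinality and let $\lambda=\mu^+$. Let $j:V\to M$ be the ultrapower by $K_\lambda$, and let $a=\sup j[\lambda]$. Recall that $M$ is closed under $\lambda$-sequences.

By Vop\v enka's theorem, every stationary subset of $\lambda$ in $\HOD$ is stationary in $V$. So there is an ordinal definable sequence $S=\langle S_\xi:\xi<\theta\rangle$ of disjoint stationary subsets of $\lambda$ consisting of ordinals of cofinality $\omega$. By Lemma \ref{Stat},
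\[j[\theta]=\{\xi<j(\theta):M\vDash j(S)_\xi\cap a\text{ is stationary in }a\}.\]
Therefore the set
\[\mathcal Y=\bigcap_{\xi\in g}j(\pi)(j(\xi))\]
belongs to $M$ and is definable there from $j(S)$, $j(\pi)$, $a$, and $g$. Clearly $j(X)\in\mathcal Y$.

\begin{clm*}
$\mathcal Y=\{j(X)\}$.
\end{clm*}
\begin{proof}
Let $F$ be a parameter-free definable function such that for every set $Z$, the map $\alpha\mapsto F(\alpha,Z)$ sends the ordinals onto $\OD_Z$.

Fix $Y\in\mathcal Y$. For any formula $\varphi$ and ordinals $\vec\alpha$, the set $\{Z\subseteq\kappa:\varphi(Z,\vec\alpha)\}$ and its complement in $P(\kappa)$ lie in the range of $\pi$. Hence
\[\varphi(X,\vec\alpha)\iff M\vDash\varphi(Y,j(\vec\alpha)).\]
Consequently the equation
\[j_Y(F(\alpha,X))=F^M(j(\alpha),Y)\]
defines an elementary embedding $j_Y:V\to M$. It sends $X$ to $Y$ and agrees with $j$ on all ordinal definable sets. Note that $j_{j(X)}=j$.

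We have $\sup j_Y[\lambda]=a$. By Lemma \ref{Derived}, the ultrafilter derived from $j_Y$ using $a$ is Ketonen, so it equals $K_\lambda$. Its factor embedding is an elementary map $k_Y:M\to M$ with
\[k_Y\circ j=j_Y\qquad\text{and}\qquad k_Y(a)=a.\]
This map fixes $j(z)$ for every ordinal definable $z$. In particular it fixes $j(S)$ and $j(\pi)$, and hence it fixes the set $j[\theta]$. Each $\xi\leq\theta$ is the order type of $j[\theta]\cap j(\xi)$, so $k_Y$ is the identity on $\theta+1$. Thus $k_Y(g)=g$, and therefore $k_Y(\mathcal Y)=\mathcal Y$.

Now let $\beta$ be any ordinal. Write $\beta=j(f)(a)$, where $f:\lambda\to\mathrm{Ord}$ and $f=F(\alpha,X)$. For every $Y\in\mathcal Y$,
\[F^M(j(\alpha),Y)(a)=j_Y(f)(a)=k_Y(\beta)\geq\beta,\]
with equality when $Y=j(X)$. So
\[\beta=\min\{F^M(j(\alpha),Y)(a):Y\in\mathcal Y\}.\]
This defines $\beta$ in $M$ from $j(\alpha)$, $a$, and $\mathcal Y$, all of which are fixed by each $k_Y$. Thus each $k_Y$ is the identity on the ordinals, and $Y=k_Y(j(X))=j(X)$.
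\end{proof}

The sets $j(S)$ and $j(\pi)$ are ordinal definable in $M$. By the claim, $j(X)$ is ordinal definable from $g$ in $M$. Since $M\vDash V=\HOD_{j(X)}$, it follows that $M\vDash V=\HOD_g$. But $g\subseteq\theta<j(\kappa)$. By elementarity, $V=\HOD_x$ for some bounded $x\subseteq\kappa$. Vop\v enka's theorem now gives a forcing of size less than $\kappa$.
\end{proof}

\subsection{The Generalized Continuum Hypothesis}
The argument here is Goldberg's \cite[\S6.3]{G}. We include it to verify that Ketonen ultrafilters suffice. It uses three theorems of Solovay, also proved in \cite{G}. For $\kappa$ supercompact and $\delta\geq\kappa$:
\begin{itemize}
\item If $\delta$ is regular, then $\delta^{<\kappa}=\delta$.
\item If $\delta$ is regular, every subset of $P(\delta)$ belongs to $M_{\mathcal U}$ for some normal fine $\kappa$-complete ultrafilter $\mathcal U$ on $P_\kappa(\delta)$.
\item If $\delta$ is a singular strong limit cardinal, then $2^\delta=\delta^+$.
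\end{itemize}

\begin{proof}[Proof of Theorem \ref{Global}(2)]
By the third item, it suffices to treat regular $\delta$. Suppose $2^\delta\geq\delta^{++}$, and let $j:V\to M$ be the ultrapower by $K_{\delta^+}$.

Any $A\subseteq\delta^{++}$ can be coded by a subset of $P(\delta)$. So $A\in j_{\mathcal U}(V_\kappa)$ for some $\mathcal U$ on $P_\kappa(\delta)$. Since $\mathcal U\I K_{\delta^+}$, we have $j_{\mathcal U}(V_\kappa)\subseteq j_{\mathcal U}(M)\subseteq M$. Thus $P(\delta^{++})\subseteq M$.

Let $Z=K_{\delta^{++}}$, and let $k:M\to N$ be the ultrapower of $M$ by $Z$ formed with functions in $M$. It is wellfounded because it embeds into $j_Z(M)$. Every function from $\delta^{++}$ to $V_\kappa$ belongs to $M$, so $k(V_\kappa)=j_Z(V_\kappa)$.

Since $\delta^{++}<j(\kappa)$, the model $N$ is generated over the range of $k\circ j$ by two ordinals below $k(j(\delta^+))$. So $N=M_D$ for a nonprincipal ultrafilter $D$ on $\delta^+$. Now $D\I Z$ and $P(\delta^+)\subseteq M_Z$, so $D\in M_Z$. As $j_Z(\kappa)>\delta^{++}$, we obtain $D\in j_Z(V_\kappa)\subseteq M_D$. This contradicts Fact \ref{Basic}(2).
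\end{proof}

\section{The nonlinearity of the Mitchell order}\label{Sep}

We now prove Theorem \ref{SepIntro}. Assume UA and that there is a supercompact cardinal. Let $\kappa$ be the least cardinal carrying two normal ultrafilters, and let $\kappa_1$ be the next measurable cardinal. The plan is to split the normal ultrafilter of Mitchell order one on $\kappa$ without splitting any Ketonen ultrafilter.

\subsection{The ground model}
Under UA, if there are no $\mu$-measurable cardinals, every ultrapower embedding is a finite iteration of normal ultrafilters \cite[\S5.3]{G}. This applies in $V_{\kappa_1}$, since a $\mu$-measurable cardinal is a limit of cardinals with two normal ultrafilters. Consequently:
\begin{itemize}
\item Every regular Fr\'echet cardinal below $\kappa_1$ is measurable, and there are no Fr\'echet cardinals in $(\kappa,\kappa_1)$.
\item For measurable $\alpha\leq\kappa_1$, the normal ultrafilter of order zero on $\alpha$ is Ketonen, so it is $K_\alpha$.
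\item For regular Fr\'echet $\lambda>\kappa$, the ultrafilter $K_\lambda$ is $\kappa_1$-complete. For $\lambda>\kappa_1$, this is Lemma \ref{Complete} with $\beta=\kappa^+$.
\end{itemize}

\subsection{The forcing}
Add a Cohen real $c$. In $V[c]$, let $\mathbb Q=\mathbb Q_\kappa$ be the iteration of length $\kappa$ that is trivial at nonmeasurable stages and uses an atomic forcing to choose one bit at each measurable stage. Supports are required to be nonstationary in every inaccessible cardinal. Let $\mathbb P$ be the resulting two-step forcing and $G$ a generic for it. Write $G_\alpha$ for the induced generic on $\mathbb Q_\alpha$.

We may assume $\mathbb P\subseteq\theta$, where $\theta=2^\kappa<\kappa_1$. By the L\'evy--Solovay theorem \cite{LS}, $V$ and $V[G]$ have the same supercompact cardinals. We use two further results.

\begin{fact}[{Fusion; \cite[\S2.1]{AKP}}]\label{Fusion}
Let $\alpha\leq\kappa$ be measurable, and let $\langle d(\beta):\beta<\alpha\rangle$ be dense open subsets of $\mathbb Q_\alpha$. For densely many $p\in\mathbb Q_\alpha$, there is a closed unbounded set of $\beta<\alpha$ such that
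\[\{r\in\mathbb Q_{\beta+1}:r^\frown(p\setminus(\beta+1))\in d(\beta)\}\]
is dense below $p\res(\beta+1)$. Moreover, the iteration from stage $\alpha$ on adds no subsets of $\alpha$.
\end{fact}

\begin{fact}[Gap forcing; \cite{Hamkins}]\label{Gap}
Suppose $V[G]$ is obtained by adding a Cohen real and then forcing with a ${\leq}\omega_1$-strategically closed partial order. Then every ultrapower embedding of $V[G]$ has the form $j:V[G]\to M[j(G)]$, where $M\subseteq V$ and $j\res A\in V$ for all $A\in V$. In particular, if $U$ is an ultrafilter of $V[G]$ on a set in $V$, then $U\cap V\in V$.
\end{fact}

\begin{lma}\label{Lift}
For every regular Fr\'echet cardinal $\lambda$ of $V$, the ultrafilter $K_\lambda$ generates an ultrafilter in $V[G]$, and $\lambda$ remains regular. This ultrafilter is normal if $\lambda\leq\kappa$. The Mitchell order is not linear in $V[G]$.
\end{lma}
\begin{proof}
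For $\lambda>\kappa$, the first statement follows from the L\'evy--Solovay theorem.

Let $\alpha\leq\kappa$ be measurable, and let $j:V[c]\to M[c]$ be the lift of the ultrapower by $K_\alpha$. Stage $\alpha$ of $j(\mathbb Q_\alpha)$ is trivial. Any dense open subset of $j(\mathbb Q_\alpha)$ in $M[c]$ has the form $j(d)(\alpha)$ for a sequence $d$ of dense open sets. Take $p\in G_\alpha$ as in Fact \ref{Fusion}. By genericity, there is $r\leq p$ in $G_\alpha$ such that
\[r^\frown(j(p)\setminus(\alpha+1))\in j(d)(\alpha).\]
The condition $j(r)$ extends this one. So $j[G_\alpha]$ generates an $M[c]$-generic filter, and $j$ lifts to $V[c][G_\alpha]$.

Suppose $\alpha$ belongs to the image of a set $A$ under the lift, and let $\dot A$ be a name for $A$. Then $j(r)\Vdash\alpha\in j(\dot A)$ for some $r\in G_\alpha$. Hence $\{\beta:r\Vdash\beta\in\dot A\}$ is a subset of $A$ containing a set in $K_\alpha$. Thus $K_\alpha$ generates the normal ultrafilter derived from the lift. This remains a normal ultrafilter in $V[G]$, since no further subsets of $\alpha$ are added.

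Now let $j:V\to M$ be the ultrapower by the normal ultrafilter $U$ of order one on $\kappa$. This time stage $\kappa$ of $j(\mathbb Q)$ chooses a bit, and no condition $j(r)$ has $\kappa$ in its support. By the same argument, for each $b<2$, the set $j[G]$ together with the choice of $b$ at stage $\kappa$ generates an $M$-generic filter $H_b\subseteq j(\mathbb P)$. We obtain normal ultrafilters $W_0$ and $W_1$ extending $U$, with $M_{W_b}=M[H_b]$. They are distinct because $W_b$ concentrates on the stages where the chosen bit is $b$.

If $W_b\in M[H_{1-b}]$, then Fact \ref{Gap} applied over $M$ gives $U=W_b\cap M\in M$, which is impossible. So $W_0$ and $W_1$ are incomparable in the Mitchell order.
\end{proof}

\subsection{The preservation of KUA}

\begin{proof}[Proof of Theorem \ref{SepIntro}]
UA implies the linearity of the Mitchell order \cite[\S2.3]{G}. So by Lemma \ref{Lift}, it only remains to verify the two conditions of Corollary \ref{Unique} in $V[G]$. Let $U$ be a Ketonen ultrafilter on $\lambda$ in $V[G]$, and write $j_U:V[G]\to M[j_U(G)]$.

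\smallskip\noindent\emph{Uniqueness.} By Lemma \ref{Lift} and elementarity, every regular Fr\'echet cardinal of $M$ remains regular and Fr\'echet in $M[j_U(G)]$. Hence $\cf^M(\sup j_U[\lambda])$ is not Fr\'echet in $M$. By Fact \ref{Gap} and Lemma \ref{Derived}, $U\cap V$ is a Ketonen ultrafilter of $V$. It is therefore equal to $K=K_\lambda$, and $U$ is the ultrafilter generated by $K$.

\smallskip\noindent\emph{The internal relation.} Let $D\in V[G]$ be an ultrafilter on a cardinal $\gamma<\lambda$. If $\lambda\leq\kappa$, then $U$ is normal, and $D\I U$ by Fact \ref{Internal}(3). So assume $\lambda\geq\kappa_1$. Then $M_U=M_K[G]$, and $j_U$ extends $j_K$.

By Fact \ref{Gap}, $V[G]$ has no Fr\'echet cardinals in $(\theta,\kappa_1)$. So for any set $A$ of size less than $\kappa_1$, every element of $j_D(A)$ is $\theta$-small. Lemma \ref{Count} gives $j_D(\theta)<\kappa_1$. In particular, $j_D(G)\in M_U$.

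For $p\in j_D(\mathbb P)$, let $D_p$ be the $V$-ultrafilter on $\mathbb P\times\gamma$ derived from $j_D\res V$ using $(p,\id_D)$. By Fact \ref{Gap}, the sequence $\langle D_p:p\in j_D(\mathbb P)\rangle$ belongs to $V$. In $V$, each $D_p$ satisfies $D_p\I K$, so $s_K(D_p)\in M_K$. Since $K$ is $\kappa_1$-complete, the sequence $\langle s_K(D_p):p\in j_D(\mathbb P)\rangle$ belongs to $M_K$.

Given $B\subseteq j_K(\gamma)$ in $M_U$, take a name $\dot B\in M_K$ for it, and let $R=\{(q,\beta):q\Vdash\beta\in\dot B\}$. Then
\[j_U^{-1}[B]=\{\alpha<\gamma:\exists q\in G\ \,(q,\alpha)\in j_K^{-1}[R]\}.\]
Applying $j_D$, we see that
\[B\in s_U(D)\iff\exists p\in j_D(G)\ \,R\in s_K(D_p).\]
This defines $s_U(D)$ in $M_U$. By Fact \ref{Internal}(1), $D\I U$.
\end{proof}

In this model, the failure of UA is exhibited at a small cardinal. This suggests the first of two questions.

\begin{qst}
Assume KUA and that there is a supercompact cardinal. Does UA hold in some generic extension?
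\end{qst}

\begin{qst}[KUA]
Suppose $\lambda$ is a successor cardinal and $\kappa$ is $\lambda$-strongly compact. Must $\kappa$ be $\lambda$-supercompact or a measurable limit of $\lambda$-supercompact cardinals?
\end{qst}

\end{document}
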